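\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A Proof of the Cavity Formula for Flows Through a Random Layer Network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aldous used the cavity method to predict the minimum cost of sending a given volume through a random network with $M$ layers of $N$ vertices. We prove that the standardized cost converges for convex edge costs, with no moment assumption, when $\log M=o(N)$ and $\log N=o(M)$. Both conditions are necessary, as is the exclusion of one critical case. For superlinear costs without ties we prove the cavity formula. With ties it can fail, and we prove a variational formula in its place. For the randomly obstructed network this reduces the maximum flow to a recursion in two real variables, and gives its exact asymptotics at both ends of the parameter range.
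\end{abstract}

\noindent{\em Key words:} cavity method, network flow, recursive distributional equation.

\noindent{\em MSC2020 subject classification:} Primary 90B15; secondary 60C05.

\section{Introduction}
Suppose each link of a large network has its own congestion curve, and traffic is routed as cheaply as possible. How does the total cost depend on the total traffic? Aldous \cite{A} studied a model in which the network looks locally like a tree, and computed an answer from a fixed-point equation on that tree. His derivation is heuristic, and he posed its justification as an open problem. Three things have to be shown: that the equation has a suitable solution, that the flow built from it is optimal on the tree, and that the tree optimum is the limit of the finite optima. This paper proves all three.

\subsection{The network model}
There are $M$ layers of $N$ vertices. Consecutive layers are joined by independent uniform $2$-regular simple bipartite graphs, directed towards the later layer. Edge $e$ has tail $e^-$ and head $e^+$. The edges carry i.i.d.\ cost functions $\Phi_e:[0,\infty)\to[0,\infty]$, always assumed convex and lower semicontinuous, with $\Phi_e(0)=0$. Write
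\[
K=\sup\{v:\Phi(v)<\infty\},\qquad \kappa=\lim_{v\to\infty}\Phi(v)/v,\qquad
\Phi^*(t)=\sup_{v\ge0}\,(tv-\Phi(v))
\]
for the capacity, the slope at infinity and the conjugate. In subdifferentials, a function on $[0,\infty)$ is taken to be $+\infty$ on $(-\infty,0)$.

For $f\ge0$ on edges, $\dv f(w)$ is in-flow minus out-flow at $w$. A {\em flow} has $\dv f=0$ in layers $2,\dots,M-1$. Its standardized volume $v(f)$ and cost $c(f)$ are the averages over edges of $f(e)$ and $\Phi_e(f(e))$. We study
\[ \Psi_{M,N}(v)=\min\{c(f):v(f)=v\}. \]

The local limit is the tree $\bT$ with all in- and out-degrees $2$ and i.i.d.\ costs. A flow on $\bT$ has $\dv f=0$ everywhere. A process on $\bT$ is {\em invariant} if its joint law with the costs is preserved by the automorphisms of the directed tree. For an invariant flow put $v(f)=Ef(e)$ and $c(f)=E\Phi_e(f(e))$, and define
\[
\Psi(v)=\inf\{c(f):v(f)=v\},\qquad v^*=\sup\{v:\Psi(v)<\infty\},\qquad
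\Lambda(\lambda)=\sup_{0\le v<\infty}(\lambda v-\Psi(v)).
\]
The function $\Psi$ is convex and nondecreasing, so
\begin{equation}\label{legendre}
\Psi(v)=\sup_{\lambda\ge0}\,(\lambda v-\Lambda(\lambda)),\qquad v\ne v^*.
\end{equation}
An invariant flow is {\em $\lambda$-optimal} if $v(f)<\infty$ and $\lambda v(f)-c(f)=\Lambda(\lambda)$.

\subsection{The cavity prediction}
Fix $\lambda>0$. The unknown is the law of a convex lower semicontinuous function $X:[0,\infty)\to(-\infty,\infty]$ with $X(0)=0$. Take independent copies $X_i,\Phi_i$ and set $Y_i(v)=\Phi_i(v)-\lambda v+X_i(v)$. The recursive distributional equation (RDE) of \cite{A} is
\begin{equation}\label{rde}
X\stackrel{d}{=}\big(\widetilde X(v)-\widetilde X(0)\big)_{v\ge0},\qquad
\widetilde X(v)=\inf_{v+v_1=v_2+v_3}\ \sum_{i=1}^3Y_i(v_i)\quad(v\in\mathbb R).
\end{equation}
It has the trivial solution $X(v)=\infty$ for all $v>0$. We call any other solution {\em proper}.

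By Kolmogorov's extension theorem, a solution gives an invariant family of {\em messages} $X_e^\pm$ on $\bT$ for which the recursion holds almost surely \cite{A01,AB}. Put $Y^\pm_e(v)=\Phi_e(v)-\lambda v+X^\pm_e(v)$. Then $X_e^+$ is computed at $e^+$, with $Y_2,Y_3$ the functions $Y^+$ of the two out-edges and $Y_1$ the function $Y^-$ of the other in-edge. The message $X_e^-$ is computed at $e^-$, with directions reversed. The messages entering a finite subtree are i.i.d.\ and independent of the costs inside it. The prediction is that $\Psi_{M,N}\to\Psi$, and that
\begin{equation}\label{rule}
f_\lambda(e)=\argmin_{v\ge0}\big(\Phi_e(v)-\lambda v+X_e^+(v)+X_e^-(v)\big)
\end{equation}
satisfies $\Psi(v(f_\lambda))=c(f_\lambda)$.

\section{Results}
\subsection{The limit curve}
\begin{theorem}\label{T1}
Suppose $P(\kappa<\infty)\ne1/2$. Let $M,N\to\infty$ with $\log M=o(N)$ and $\log N=o(M)$. Then $\Psi_{M,N}(v)\to\Psi(v)$ in probability, in $[0,\infty]$, for every $v\ne v^*$.

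For any sequence $M,N\to\infty$ violating either growth condition, the conclusion fails for some such cost law. It can also fail when $P(\kappa<\infty)=1/2$.
\end{theorem}

All five examples of \cite[Section 2]{A} have $\kappa=\infty$ almost surely. Taking zero cost up to a finite random capacity shows that the standardized maximum flow converges to $v^*$.

\subsection{The cavity formula}
Say there are {\em no ties} if, for each fixed $t$, almost surely $\Phi$ has no linear piece of slope $t$. This covers strictly convex costs, and capacitated linear costs with an atomless slope. So it covers all five examples except the obstructed network.

To allow for ties we use a dual functional. The {\em core} of $\bT$ is the union of the doubly infinite directed paths whose edges have $K_e>0$. For a real function $h$ on core vertices, put $\nabla h(e)=h(e^-)-h(e^+)$ and
\[ \DD(h)=E\big[\Phi_e^*(\lambda+\nabla h(e));\ e\in\text{core}\big]. \]
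A proper solution $X$ defines such a function by
\begin{equation}\label{hX}
h_X(w)=\max\ \argmin_{t\in\mathbb R}\Big(\sum_{e^-=w}(Y_e^+)^*(t)+\sum_{e^+=w}(Y_e^-)^*(-t)\Big).
\end{equation}

\begin{theorem}\label{T2}
Suppose $\kappa=\infty$ almost surely, and let $\lambda>0$. Then $\Lambda(\lambda)<\infty$.

(a) Unless a constant flow is $\lambda$-optimal, the RDE has a proper solution, and
\[ \Lambda(\lambda)=\min\{\DD(h_X):X\text{ a proper solution}\}. \]

(b) Suppose there are no ties. For every proper solution, \eqref{rule} defines an invariant flow. If $v(f_\lambda)<\infty$, this flow is $\lambda$-optimal, and so $\Psi(v(f_\lambda))=c(f_\lambda)$. A proper solution with $v(f_\lambda)<\infty$ exists unless a constant flow is $\lambda$-optimal.
\end{theorem}

The exception covers, for instance, the cases where it is best to send nothing or to saturate every edge. There $\Lambda(\lambda)=\max_v(\lambda v-E\Phi(v))$. So the theorem gives $\Lambda$ everywhere, and \eqref{legendre} gives $\Psi$.

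\subsection{Maximal flow in the obstructed network}
Let each edge have capacity $1$ with probability $p\in(1/2,1)$ and capacity $0$ with probability $q=1-p$. The limiting maximum flow $v^*(p)$ was proposed in \cite{A} as a benchmark for rigorous work. Put $\alpha=2-1/p$. An {\em orbit} is a sequence $(a_k,b_k)_{k\in\mathbb Z}$, with $a_k$ nondecreasing from $0$ to $\alpha$ and $b_k$ nonincreasing from $\alpha$ to $0$, such that
\begin{equation}\label{orbit}
\begin{aligned}
a_{k-1}&=pa_k\big(a_k+2(1-a_k)(1-b_k)\big),\\
b_{k+1}&=pb_k\big(b_k+2(1-a_k)(1-b_k)\big).
\end{aligned}
\end{equation}

\begin{theorem}\label{T3}
Orbits exist, and
\begin{equation}\label{vformula}
v^*(p)=\min_{\rm orbits}\ \sum_{k\in\mathbb Z}a_k^2\,b_k(1-b_k).
\end{equation}
Moreover
\begin{align*}
v^*(p)&=16(p-\tfrac12)^2+O\big((p-\tfrac12)^3\big) &&\text{as }p\downarrow\tfrac12,\\
1-v^*(p)&=q\log_2(1/q)+O(q) &&\text{as }p\uparrow1.
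\end{align*}
\end{theorem}

The bounds $v^*(p)\le(32+o(1))(p-\frac12)^2$ and $1-v^*(p)\ge q\log_2(1/q)-O(q)$ are in \cite{A}. Theorem \ref{T3} replaces the numerical fits $0.76(p-\frac12)^2$ and $1.56\,q\log(1/q)$ given there. Section \ref{s-ties} shows that the formula for $v^*(p)$ in \cite[Section 3.6]{A}, which discards tied edges, is false for $p$ near $1$.

\section{Justifying the cavity method}
\subsection{Outline}
{\bf Step 1.} Two large sets in distant layers are joined by a usable path, unless they consist mostly of dead ends (Section \ref{s-connect}).

{\bf Step 2.} An invariant flow can be imitated on blocks of boundedly many layers. Step 1 and a minimum cut argument join the blocks, with a loss that does not grow with their number (Section \ref{s-upper}).

{\bf Step 3.} Conversely, finite flows have an invariant limit that is at least as good, once long runs of heavily loaded edges are removed (Section \ref{s-lower}).

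{\bf Step 4.} The function $h_X$ certifies optimality (Section \ref{s-verify}).

{\bf Step 5.} We solve a problem with leaky vertices and let the leak vanish. Step 1 keeps the dual variables tight, and the limit solves the RDE (Section \ref{s-exist}).

\subsection{Discussion of earlier work}
(a) The three-part plan is from \cite[Section 3.3]{A}. It follows Aldous's solution of the assignment problem \cite{A01}. Relaxing the constraints at a finite price is a device of W\"astlund \cite{W}. Regularization, and variational formulas over several fixed points, appear for matchings in \cite{BLS} and for load balancing in \cite{AS}. See \cite{ELMP,KL} for recent results on weighted matchings. A violated matching constraint can be repaired locally, whereas a unit of flow must cross all $M$ layers.

(b) Cs\'oka and Pongr\'acz \cite{CP} approximate maximum flow by a local algorithm, with error $\eps$ times the total capacity. Here that error has order $\eps MN$ and the flow has order $N$, so their result applies to fixed $M$. Belief propagation for minimum-cost flow on a fixed network is analyzed in \cite{GSW}, and correlation decay for smooth strongly convex costs in \cite{RT}. Zhang \cite{Z} treats the square-lattice analog of the obstructed network near $p=1$. We know of no earlier proof of the limit in Theorem \ref{T1}.

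(c) Lemma \ref{connect} is in the spirit of the union-bound proofs that a giant component is unique \cite{ABS}. We use standard convex duality \cite{R} freely.

\subsection{Preliminaries}
Call an event {\em overwhelming} if it has probability at least $1-Ce^{-cN}$ for some constants $C,c>0$. Consider a bounded function of the fixed-radius neighborhood of a vertex or edge, costs included. For each $\eps>0$, its average over a given layer away from the ends is overwhelmingly within $\eps$ of its mean on $\bT$. This is Azuma's inequality in the configuration model, since conditioning boundedly many layers to be simple costs a constant factor. We call this fact {\em concentration}.

Put $p_0=P(K>0)$. The core is empty if $p_0\le1/2$. An edge at $w$ is {\em live} at $w$ if it lies on an infinite directed path of positive capacities that begins or ends at $w$. For $p_0>1/2$ this has probability $2-1/p_0$, the positive root of $a=p_0(2a-a^2)$. Call $e$ {\em $\delta$-open} if $\Phi_e(\delta)\le1$. These edges increase to $\{K_e>0\}$ as $\delta\downarrow0$. Since survival probabilities are continuous, the path witnessing a live edge can almost surely be taken $\delta$-open for some $\delta>0$.

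An invariant flow of finite cost vanishes off the core. If it has finite volume, its conditional expectation given the costs is a flow with the same volume and no larger cost. So in defining $\Psi$ we may use only flows that are functions of the costs. For jointly invariant $f$ and $h$, with $f$ integrable and $h$ bounded,
\begin{equation}\label{parts}
2E[f\,\nabla h]=-E[h\dv f].
\end{equation}

\begin{lemma}\label{dual}
Let $h$ be invariant and finite on the core. Then $\DD(h)\ge\Lambda(\lambda)$. Suppose also that $f$ is a flow of finite volume, supported on the core and jointly invariant with $h$, and that
\begin{equation}\label{slack}
\lambda+\nabla h(e)\in\partial\Phi_e(f(e))\quad\text{on core edges}.
\end{equation}
Then $f$ is $\lambda$-optimal and $\DD(h)=\Lambda(\lambda)$.
\end{lemma}

\begin{proof}
Let $g$ be a flow of finite volume on the core, jointly invariant with $h$. Apply \eqref{parts} with $h$ truncated to $[-T,T]$. Monotone convergence as $T\to\infty$ gives $E(g\nabla h)_+=E(g\nabla h)_-$. So $E[g\nabla h]=0$ if either side is finite.

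If $c(g)$ and $\DD(h)$ are finite, the inequality $g\cdot(\lambda+\nabla h)\le\Phi(g)+\Phi^*(\lambda+\nabla h)$ bounds the positive part, and gives $\lambda v(g)-c(g)\le\DD(h)$. For $g=f$ this inequality is an equality. Its right side is nonnegative, so $(f\nabla h)_-\le\lambda f$, and hence $\DD(h)=\lambda v(f)-c(f)\le\Lambda(\lambda)$.
\end{proof}

For weak limits we use the compact space of nondecreasing $y:\mathbb R\to[0,\infty]$, with almost everywhere convergence. This convergence is equivalent to that of the inverses $y^{-1}(v)=\inf\{t:y(t)>v\}\in[-\infty,\infty]$, $v>0$. A cost $\Phi$ is encoded by the inverse of $\Phi'$. By Fatou's lemma, $(\Phi,v)\mapsto\Phi(v)$ is then lower semicontinuous.

\subsection{Connecting large sets}\label{s-connect}
\begin{lemma}\label{connect}
Let edges be open independently with probability $p>1/2$, and let $\eta>0$. There is an $r$ such that the following hold with $L=2r+1$. In both parts, each vertex of $A$ is assumed to begin an open path of length $r$, and each vertex of $B$ to end one.

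(a) Overwhelmingly, for all such $A$ in layer $0$ and $B$ in layer $L$ with $|A|,|B|\ge\eta N$, there is an open path from $A$ to $B$.

(b) On $\bT$, let $A,B$ be invariant sets that are functions of the i.i.d.\ edge marks, each containing the root with probability greater than $2\eta$. With probability at least $\eta$, the root is in $A$ and is joined to $B$ by an open path of length $L$.
\end{lemma}

\begin{proof}
(a) Put $\mu=2p$, and let $Z_r$ be the Galton--Watson process with Binomial$(2,p)$ offspring. Then $E(Z_r/\mu^r)^2\le C_1$ for all $r$, and $Z_r/\mu^r$ has a positive limit on survival. Choose $\beta>0$ with $P(0<Z_r<\beta\mu^r)<\eta/2$ for all large $r$. For such $r$, concentration gives two overwhelming properties.
\begin{itemize}
\item At most $\eta N/2$ vertices of layer $0$ reach, by open paths, a nonempty set of fewer than $\beta\mu^r$ vertices of layer $r$.
\item The number of layer-$0$ vertices that reach a uniform vertex of layer $r$ has second moment at most $2C_1\mu^{2r}$.
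\end{itemize}
Given $A$, keep each of its vertices with probability $\mu^{-r}$ to form $A_0$. Let $D$ count the vertices of $A_0$ that reach a uniform vertex of layer $r$. Then $ED\ge\beta\eta/2$ and $ED^2\le ED+2C_1$. So $P(D>0)\ge2\gamma$ for some $\gamma>0$ that does not depend on $r$. Hence $A_0$ reaches at least $\gamma N$ vertices with probability at least $\gamma$. By Markov's inequality, some such $A_0$ has size at most $N\mu^{-r}/\gamma$. In the same way $B$ has an equally small subset $B_0$ that is reached from at least $\gamma N$ vertices of layer $r+1$.

Condition on everything except the edges from layer $r$ to layer $r+1$. Take two given sets of at least $\gamma N$ vertices in these layers, and reveal the partners of $\lceil\gamma N\rceil$ half-edges of the first. Each gives an open edge to the second set with conditional probability at least $p\gamma/2$. So the sets have no open edge between them with probability $O(e^{-p\gamma^2N/2})$. For $r$ large there are at most $e^{p\gamma^2N/4}$ pairs $(A_0,B_0)$, and a union bound finishes the proof.

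(b) Suppose not. Approximate $A$ and $B$ by sets defined from bounded neighborhoods, keeping the path condition and the three strict inequalities. Use the same rules in the layer graph, and delete from $A$ the vertices joined to $B$. By concentration, the resulting sets contradict (a).
\end{proof}

\subsection{From the tree to the finite network}\label{s-upper}
\begin{proposition}\label{upper}
Let $N\to\infty$ with $\log M=o(N)$. Let $f$ be an invariant flow with finite volume $v>0$ and finite cost $c$, and let $0<\eps<1$. With probability tending to $1$, the finite network has a flow of volume at least $(1-\eps)(v-5\eps)$ and cost at most $c+2\eps$.
\end{proposition}

\begin{proof}
We may assume $f$ is a function of the costs. We may also add layers at both ends of the network and afterwards restrict the flow.

{\em Constants.} Choose $\delta$ and $T$ so that $P(e\text{ is $\delta$-open})>1/2$ and
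\[ E[f(e);\ f(e)\ge T\text{ or $e$ is on no doubly infinite $\delta$-open path}]<\eps. \]
From now on open means $\delta$-open. Take $r,L$ from Lemma \ref{connect} with $\eta=\eps/(2T)$. Choose an integer $m\ge2$ with $2^{L+1}T/m\le\eps\delta$.

{\em A local approximation.} Let $g(e)$ be the conditional expectation of $f(e)$ given the costs within distance $k$, replaced by $0$ if it or its cost exceeds $k$. Then $g\to f$ in $L^1$ as $k\to\infty$, and $E\Phi(g)\le c$ by Jensen's inequality. Call $e$ {\em bad} if $g(e)>T$, or $e^+$ begins no open path of length $r$, or $e^-$ ends none. For large fixed $k$,
\[ Eg>v-\eps,\qquad E[g;\text{bad}]<\eps,\qquad E|\dv g|<\frac{\eps}{mL},\qquad E\Phi(g)<c+\eps. \]
Define $g$ on the finite network by the same rule, with value $0$ where the neighborhood is not a tree. Since $\log M=o(N)$, with probability tending to $1$ these four inequalities hold for the averages over every layer, and Lemma \ref{connect}(a) holds from every layer.

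{\em Blocks.} Cut the network into segments of length $L$. Call every $m$th segment a {\em gap}, and the stretches between gaps {\em blocks}. In each block decompose $g$ into weighted directed paths, which begin and end only at the end layers or at unbalanced vertices. Keep the paths that cross the whole block and whose first and last edges are not bad. Their total weight is at least
\[ 2N(v-\eps)-\eps N-4\eps N=N(2v-7\eps), \]
and at most $2T$ of it begins or ends at any one vertex.

{\em Joining the blocks.} Form an auxiliary network. Each kept path is an arc, with its weight as capacity. Each open path across a gap is an arc of infinite capacity. Consider a cut of finite capacity, whose source side $S$ contains the start of the first block and misses the end of the last. In block $i$, let $U_i$ be the set of paths ending in $S$, and $V_i$ the set of paths beginning outside $S$. All other paths in the block are cut.

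No open path crosses the gap from $U_i$ to $V_{i+1}$. Paths of total weight $\eps N$ have at least $\eta N$ distinct first vertices and as many last vertices. So by Lemma \ref{connect}(a), one of $U_i,V_{i+1}$ has weight less than $\eps N$. Now $V_1$ is empty, and so is the last $U_i$. At the first $i$ where $U_i$ has weight less than $\eps N$, so does $V_i$. Hence the cut has capacity at least $N(2v-9\eps)$.

The max-flow min-cut theorem now gives a flow in the layer graph with standardized volume at least $v-5\eps$. It is at most $g$ on blocks. On gaps it uses only open edges, and is at most $2^{L+1}T$.

{\em Averaging.} Average these flows over the $m$ possible positions of the gaps. Each edge is in a gap once, so the average $F$ satisfies $F\le g+\eps\delta 1_{\rm open}$. By convexity,
\[ \Phi_e((1-\eps)F(e))\le(1-\eps)\Phi_e(g(e))+\eps\,\Phi_e(\delta1_{\rm open})\le\Phi_e(g(e))+\eps. \]
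So $(1-\eps)F$ is the required flow.
\end{proof}

\subsection{From the finite network to the tree}\label{s-lower}
Without moment assumptions, flow might concentrate on so few edges that a local limit does not see it. The next lemma shows that this does not pay. Put $\lambda^*=\sup\{\lambda:\Lambda(\lambda)<\infty\}$.

\begin{lemma}\label{moment}
Let $\lambda>0$. Suppose $\kappa=\infty$ almost surely, or else $\lambda<\lambda^*$ and $P(\kappa<\infty)\ne1/2$. Then for some $T,\theta>0$,
\[ \zeta:=2E\exp\big(\theta(\lambda-\Phi(T)/T)\big)<1. \]
\end{lemma}

\begin{proof}
Otherwise, letting $T\to\infty$ gives $2Ee^{\theta(\lambda-\kappa)}\ge1$ for all $\theta>0$. Letting $\theta\to0$ gives $P(\kappa<\infty)\ge1/2$. So we are in the second case, and this inequality is strict. For $\lambda<\lambda'<\lambda^*$ it follows that $\inf_{\theta>0}2Ee^{\theta(\lambda'-\kappa)}>1$.

Call a directed path of length $R$ {\em good} if $\sum\kappa_e\le\lambda'R$ along it. By Cram\'er's theorem, for some $R$ the mean number $m$ of good paths from a vertex exceeds $1$. Successive good paths from $w$ form a Galton--Watson process. Let $W^+(w)$ be its martingale limit, which has mean $1$, and define $W^-(w)$ using paths into $w$. Send $W^-(w)W^+(w')$ along each good path from $w$ to $w'$. The amounts beginning and ending at $w$ both equal $mW^-(w)W^+(w)$. So this is an invariant flow $g$, with $0<v(g)<\infty$ and $E[\kappa g]\le\lambda'v(g)$. Then $c(sg)\le\lambda'v(sg)$ for all $s>0$, which contradicts $\lambda'<\lambda^*$.
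\end{proof}

Fix such $\lambda,T,\theta$. For a directed path $\pi$ in the finite network put $G(\pi)=\sum_{e\in\pi}(\lambda-\Phi_e(T)/T)$. Let $S_\ell$ be the sum of $G(\pi)_+$ over paths of length at least $\ell$, divided by the number of edges. Since $x_+\le e^{\theta x}/\theta$, we have $ES_\ell=O(\zeta^\ell)$ uniformly in $M,N$. The probability that some path spanning all layers has $G(\pi)>0$ is at most $N\zeta^{M-1}$. This tends to $0$ when $\log N=o(M)$, so assume there is no such path.

Let $f$ be a flow of finite cost, and call $e$ {\em heavy} if $f(e)>T$. Decompose $f$ into weighted spanning paths. From each of them delete every maximal run of at least $\ell$ heavy edges, and let $f_\ell$ be what remains. It increases with $\ell$.

A given non-spanning path occurs as a maximal heavy run with total weight at most $2T$, because that weight enters or leaves it through at most two light edges. Hence $f_\ell\le2T\ell2^\ell$ when $\ell<M$. Each deleted run has two ends, so the average of $|\dv f_\ell|$ over interior vertices is $O(v(f)/\ell)$. By convexity, removing an amount $z$ from a heavy edge saves at least $z\Phi_e(T)/T$. Therefore
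\begin{equation}\label{runs}
\lambda v(f)-c(f)\le\lambda v(f_\ell)-c(f_\ell)+2TS_\ell.
\end{equation}
For $\ell=1$ the right side is at most $\lambda T+2TS_1$, which is tight. With Proposition \ref{upper}, this proves the claim $\Lambda(\lambda)<\infty$ in Theorem \ref{T2}.

\begin{proof}[Proof of convergence in Theorem \ref{T1}]
Let $v<v^*$. Apply Proposition \ref{upper} at a slightly larger volume and scale down. Since $\Psi$ is continuous at $v$, we get $P(\Psi_{M,N}(v)\le\Psi(v)+\eps)\to1$.

Now let $v\ne v^*$ and $0\le c<\Psi(v)$. By \eqref{legendre}, there is $\lambda\in(0,\lambda^*)$ with $\lambda v-c>\Lambda(\lambda)$. Suppose that $\Psi_{M,N}(v)\le c$ with probability bounded below along a subsequence. Condition on this event and on the absence of spanning paths with $G>0$, and let $f$ be an optimal flow. Embed a large ball of $\bT$ uniformly at random in the network, and take a joint weak limit of the costs and of all the $f_\ell$.

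The limit is invariant. By concentration its costs are i.i.d., despite the conditioning. In the limit $f_\ell$ increases with $\ell$, $Ef_\ell\le v$ and $E|\dv f_\ell|=O(1/\ell)$. By \eqref{runs}, boundedness of $f_\ell$ and lower semicontinuity,
\[ \lambda Ef_\ell-E\Phi(f_\ell)\ge\lambda v-c-O(\zeta^\ell). \]
By monotone convergence, $\lim_\ell f_\ell$ is an invariant flow showing that $\Lambda(\lambda)\ge\lambda v-c$. This is a contradiction.
\end{proof}

\subsection{From a solution of the RDE to an optimal flow}\label{s-verify}
In this section and the next, $\kappa=\infty$ almost surely. Take a proper solution and its messages. Each $Y$ is superlinear, so $Y^*$ is finite and the infima below are attained.

Let $u$ be the right endpoint of $\{Y<\infty\}$. The recursion gives
\begin{equation}\label{u}
u=\min(K,u_2+u_3).
\end{equation}
So $u>0$ implies that the edge is live. Also $P(u>0)$ is a nonzero root of $a=p_0(2a-a^2)$. Thus $u>0$ exactly on live edges, almost surely.

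The {\em vertex problem} at $w$ is to minimize $\sum_{e^-=w}Y_e^+(v_e)+\sum_{e^+=w}Y_e^-(v_e)$ subject to balance at $w$. Off the core its only feasible point is zero. On the core, the function minimized in \eqref{hX} tends to infinity in both directions, so its minimizers form a compact interval $H(w)$. By duality, for any solution $(v_e)$ of the vertex problem, $H(w)$ is the set of $t$ such that
\begin{equation}\label{mult}
t\in\partial Y_e^+(v_e)\ \text{ on out-edges},\qquad -t\in\partial Y_e^-(v_e)\ \text{ on in-edges}.
\end{equation}
Conversely, a balanced $(v_e)$ admitting such a $t$ is a solution.

\begin{lemma}\label{verify}
Let $f$ be a flow of finite volume, jointly invariant with the messages, that solves every vertex problem. Then $f$ is $\lambda$-optimal and $\DD(h_X)=\Lambda(\lambda)$.
\end{lemma}

\begin{proof}
The flow is supported on the core, so it suffices to check \eqref{slack}. Fix a core edge $e$. Let $I^\pm$ be the interval of $t$ satisfying \eqref{mult} for the other three edges at $e^\pm$, and put $D=\partial\Phi_e(f(e))-\lambda$. The subdifferential of an attained infimal convolution is the intersection of those of its terms, so $I^\pm=\pm\partial\widetilde X_e^\pm(f(e))$. The domains of $\Phi_e$ and $\widetilde X_e^\pm$ share an interval of positive length, so subdifferentials add. Hence
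\[ H(e^-)=I^-\cap(I^++D),\qquad H(e^+)=I^+\cap(I^--D). \]
These are the two projections of $\{(s,t)\in I^-\times I^+:s-t\in D\}$. That set is closed under coordinatewise maximum. So it contains $(h_X(e^-),h_X(e^+))$, which is \eqref{slack}.
\end{proof}

Suppose now there are no ties. If \eqref{rule} had two minimizers, then $\Phi_e$ and $X_e^++X_e^-$ would have linear pieces with slopes summing to $\lambda$. The second function has countably many such slopes and is independent of the first, so this has probability zero. Minimizing a vertex problem over three of its variables leaves the function in \eqref{rule}, up to a constant. So every coordinate of its solution agrees with $f_\lambda$. Thus $f_\lambda$ is a flow that solves every vertex problem. Lemma \ref{verify} gives Theorem \ref{T2}(b), apart from existence.

\subsection{Existence of a solution}\label{s-exist}
Assume that no constant flow is $\lambda$-optimal. In particular $p_0>1/2$. We construct a proper solution together with a flow as in Lemma \ref{verify}. With Lemma \ref{dual}, this proves Theorem \ref{T2}(a). When there are no ties that flow must be $f_\lambda$, which completes (b).

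\paragraph{A leaky network.}
Put $\Phi_e^n(v)=\Phi_e(v)+v^2/(2n)$. The derivative $\varphi_e$ of its conjugate is nondecreasing, $n$-Lipschitz, and zero on $(-\infty,0]$. For $\sigma>0$ consider
\begin{equation}\label{leaky}
f(e)=\varphi_e(\lambda+\nabla h(e)),\qquad \dv f(w)=\sigma h(w).
\end{equation}
The map $h\mapsto h+(\dv f-\sigma h)/(4n+\sigma)$ preserves order, and adding a constant $s$ to $h$ adds $4ns/(4n+\sigma)$ to its image. So it is a contraction in the supremum norm. Hence \eqref{leaky} has a unique bounded solution, which is an invariant function of the costs. Reversing all edges replaces $h$ by $-h$. By \eqref{parts},
\begin{equation}\label{energy}
E(\Phi^n)^*(\lambda+\nabla h)+E\Phi(f)+\frac{Ef^2}{2n}+\frac\sigma2Eh^2=\lambda Ef.
\end{equation}
As $\sigma\to0$ with $n$ fixed, $Ef^2$ stays bounded and $E(\dv f)^2\to0$, so weak limits of $f$ are invariant flows. We can therefore choose $\sigma=\sigma_n\le1/n$ with $(\lambda+1)Ef-E\Phi(f)\le C:=\Lambda(\lambda+1)+1$. Adding \eqref{energy} gives
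\begin{equation}\label{apriori}
Ef\le C,\qquad E(\Phi^n)^*(\lambda+\nabla h)\le C,\qquad E(\dv f)^2\le2C/n.
\end{equation}

\paragraph{Tightness.}
Fix $\eta>0$ and $\delta\le1$ with $P(e\text{ is $\delta$-open})>1/2$. On open edges $(\Phi^n)^*(t)\ge\delta t-2$, so $E[(\nabla h)_+;\text{open}]\le(C+2)/\delta$. Let $A$ be the set of vertices with $h\ge s$ that begin an infinite open path. Let $B$ be the set with $h\le-s$ that end one. By reversal they contain the root with the same probability. If this exceeds $2\eta$, then Lemma \ref{connect}(b) and Markov's inequality give
\[ 2s\eta\le L2^L(C+2)/\delta. \]
This fails for large $s$, uniformly in $n$. Letting $\eta,\delta\to0$ gives
\begin{equation}\label{tight}
\lim_{s\to\infty}\sup_nP\big(h(w)\ge s,\ w\text{ has a live out-edge}\big)=0.
\end{equation}
The same holds for $-h$ and live in-edges.

\paragraph{Messages.}
Consider the subtree consisting of $e$ and everything on the side of $e^+$. Fix $h(e^-)=t$ and solve \eqref{leaky} at its other vertices. Let $y_e^+(t)$ be the resulting flow on $e$. Raising $t$ by $s$ raises $h$ everywhere by between $0$ and $s$, so $y_e^+$ is continuous and nondecreasing. Define $y_e^-(t)$ on the other side, fixing $h(e^+)=-t$. These functions all have the same law, and each depends only on its own subtree. By uniqueness,
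\begin{equation}\label{response}
f(e)=y_e^+(h(e^-))=y_e^-(-h(e^+)).
\end{equation}
With indices as in \eqref{rde}, we have
\begin{equation}\label{curves}
x(t):=\big(y_2(t)+y_3(t)-y_1(-t)+\sigma t\big)_+,\qquad
y^{-1}(v)=x^{-1}(v)+\Phi'(v)+\frac vn-\lambda
\end{equation}
for almost every $v\in(0,K)$, while $y^{-1}(v)=\infty$ for $v>K$. Indeed, to carry $v$ on $e$ the equation at $e^+$ requires $h(e^+)=x^{-1}(v)$, and the equation on $e$ then determines $h(e^-)$.

\paragraph{The limit.}
Take a subsequential joint weak limit, as $n\to\infty$, of the costs, the capacities, the indicators of liveness, $f$, $h\in[-\infty,\infty]$, and all the $x_e^\pm,y_e^\pm$. Keep the same notation. Invariance, equality of the message laws, and independence across disjoint subtrees all persist.

By \eqref{apriori}, $f$ is a flow of finite volume. Since $f\le K$, it is supported on the core. By \eqref{tight}, $h$ is finite on the core, and \eqref{leaky} becomes \eqref{slack}. So $f$ is $\lambda$-optimal, and by assumption it is not constant.

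The second relation in \eqref{curves} passes to the limit, without the term $v/n$. If $y(t)=\infty$ for some $t$, that relation and $\kappa=\infty$ force $x^{-1}\equiv-\infty$ and $y\equiv\infty$. Suppose this had positive probability. By independence it would sometimes hold on an in-edge $e$ and an out-edge $e'$ of one vertex. But before the limit, \eqref{response} gives
\[ \max(f(e),f(e'))\ge\min(y_e^-(0),y_{e'}^+(0)), \]
and $f$ is tight. So $y$ is finite, and the first relation in \eqref{curves} also passes to the limit, with $\sigma=0$.

\paragraph{No flow is forced.}
To normalize $X(0)=0$ we need $y$ to vanish near $-\infty$. Put $l=y(-\infty)$ and $u=y(+\infty)$. Then
\begin{equation}\label{lu}
l=\min\big(K,(l_2+l_3-u_1)_+\big),\qquad u=\min\big(K,(u_2+u_3-l_1)_+\big).
\end{equation}
At a vertex with a live out-edge we have $h<\infty$. There \eqref{response} gives $f\ge l$ on in-edges and $f\le u$ on out-edges, so
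\begin{equation}\label{inout}
\sum_{\rm in}l\le\sum_{\rm out}u.
\end{equation}
The four messages here are independent. Let $\bar l$ be the essential supremum of $l$.

Suppose $p_0=1$. Then \eqref{inout} holds at every vertex, so $u\ge\bar l$ almost surely. By \eqref{lu}, $l\le\min(l_2,l_3)$. Thus $P(l>s)\le P(l>s)^2$ for all $s$, and $l$ is constant. If that constant is positive, \eqref{lu} gives $u=l$, and then $f$ is constant. So $l=0$.

Suppose $p_0<1$. Apply \eqref{inout} where one out-edge is live and the other has capacity zero. This shows that $u\ge2\bar l$ on live edges. So $l>0$ requires that $K>0$, that edge $1$ is not live, and that $l_2>0$ or $l_3>0$. Hence
\begin{equation}\label{subcrit}
P(l>0)\le p_0\Big(\frac1{p_0}-1\Big)\,2P(l>0)=2(1-p_0)P(l>0),
\end{equation}
and again $l=0$.

Now \eqref{lu} reduces to \eqref{u}. Since $f$ is not zero, $P(u>0)>0$, and so $u>0$ exactly on live edges. If edge $1$ is live, $x$ therefore vanishes near $-\infty$. Also $y(t)\le x(t+\lambda)$. So the probability that $y$ is everywhere positive satisfies the inequality \eqref{subcrit}, and is zero.

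Consequently $x^{-1}$ is bounded below. Set $X(v)=\int_0^vx^{-1}$, so that $(Y^*)'=y$. The conjugate of $\widetilde X$ in \eqref{rde} is $Y_2^*(t)+Y_3^*(t)+Y_1^*(-t)$. Thus \eqref{curves} says that $X=\widetilde X-\widetilde X(0)$ on $[0,\infty)$, and $X$ is a proper solution. Finally, the limit of \eqref{response} is \eqref{mult} with $t=h(w)$, so $f$ solves every vertex problem. This proves Theorem \ref{T2}. \qed

\subsection{The obstructed network}\label{s-obstruct}
We prove \eqref{vformula}. Take zero costs up to capacity and $\lambda=1$, so that $\Lambda(1)=v^*(p)$. Call edges of capacity $1$ open.

For $0$--$1$ flows the recursion becomes a median. Each edge shows a number $s_e$ to its tail and a number $s'_e$ to its head. An obstructed edge has $s_e=+\infty$ and $s_e'=-\infty$. An open edge has
\begin{equation}\label{median}
s_e=m_e^+-1,\qquad s_e'=m_e^-+1,
\end{equation}
where $m_e^\pm$ is the median of the other three numbers shown to $e^\pm$. Put $a(t)=P(s_e\le t)$ and $b(t)=P(s'_e>t)$. When the four numbers shown to a vertex are independent, \eqref{median} in distribution is exactly \eqref{orbit} for the sequences $a(t+k),b(t+k)$. Let $h(w)$ be the second largest number shown to $w$. Then
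\begin{equation}\label{level}
P\big(h(e^+)\le t<s'_e\big)=a(t)^2b(t)(1-b(t)).
\end{equation}

\paragraph{Upper bound.}
An orbit defines integer-valued laws for $s_e$ and $s'_e$, with mass $1-\alpha$ at $+\infty$ and $-\infty$ respectively. Kolmogorov extension gives an invariant process satisfying \eqref{median}. Finite numbers come from live edges, and both events have probability $\alpha$. So $h$ is finite on the core.

Let $e$ be open, with $h(e^+)\le t<h(e^-)+1$. Then $m_e^+\le t$, so $s_e\le t-1$. Two of the other numbers at $e^-$ must then exceed $t-1$, so $s'_e>t$. Integrating \eqref{level} and using Lemma \ref{dual} gives
\[ v^*(p)\le E[(1+\nabla h(e))_+;\ e\in\text{core}]\le\sum_ka_k^2b_k(1-b_k). \]

\paragraph{Lower bound.}
Replace the number $1$ in \eqref{median} by i.i.d.\ variables $\lambda_e$, uniform on $[1-\eps,1]$. Truncate the medians and $h$ to $[-R,R]$, where $R$ is an integer. The recursion is monotone, so iteration from $m^\pm\equiv R$ converges to a solution in which each $m_e^\pm$ depends only on its own side of $e$. Almost surely, the finite numbers at a vertex differ from each other and from $\pm R$.

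Set $f(e)=1$ if $s_e<m_e^-$, or equivalently $s'_e>m_e^+$, and $f(e)=0$ otherwise. At a vertex, take a point strictly between the two middle numbers, and let $\tau$ be its truncation. The edges used are the out-edges showing less than $\tau$ and the in-edges showing more than $\tau$. So $\dv f$ equals the count of numbers above $\tau$, minus $2$. It follows that $h\dv f=R|\dv f|$.

On a used edge, $h(e^-)=m_e^-$ and $s'_e\ge h(e^+)$. On an unused edge, $s'_e\le h(e^+)$. Thus $f(e)(\lambda_e+\nabla h(e))=(s'_e-h(e^+))_+$. By \eqref{parts} and \eqref{level},
\[ \int_{-R}^Ra^2b(1-b)\,dt+\frac R2E|\dv f|\le Ef\le1. \]
In particular weak limits of $f$ as $R\to\infty$ are invariant flows, so $Ef\le v^*(p)+o(1)$ uniformly in $\eps$. A vertex with two obstructed out-edges and two in-edges showing more than $R$ is unbalanced. So $q^2b(R)^2\le2/R$, and likewise $q^2a(-R)^2\le2/R$.

Let $\eps\to0$ along a subsequence on which $a$ and $b$ converge almost everywhere. By Fubini's theorem there is $t\in(0,1)$ such that the monotone sequences $a_k=a(t+k)$ and $b_k=b(t+k)$ satisfy \eqref{orbit} for $-R\le k<R$, with
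\[
\sum_{-R\le k<R}a_k^2b_k(1-b_k)\le v^*(p)+o(1),\qquad a_{R-1}=b_{-R}=p,\qquad a_{-R-1},\,b_R=o(1).
\]
We have $a_{k-1}\ge pa_k^2$ and $b_{k+1}\ge pb_k^2$. So all these terms are positive, and the place where $a_k-b_k$ changes sign recedes from both ends as $R\to\infty$. Also \eqref{orbit} gives
\begin{equation}\label{step}
b_k-b_{k+1}=pb_k(2a_k+b_k-\alpha-2a_kb_k),
\end{equation}
so monotonicity forces $2a_k+b_k\ge\alpha$.

Center the index at the sign change, and take a subsequential limit as $R\to\infty$. This gives a monotone solution of \eqref{orbit} on $\mathbb Z$, with values at most $p$, whose sum is at most $v^*(p)$. As $k\to\infty$ we have $a_k\ge\alpha/3$. Summability forces $b_k\to0$, and then \eqref{orbit} gives $a_k\to\alpha$. In the same way $(a_k,b_k)\to(0,\alpha)$ as $k\to-\infty$. So the limit is an orbit, and \eqref{vformula} follows. \qed

\section{Other analysis}
\subsection{Endpoint behavior in the obstructed network}
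The following estimates hold uniformly over orbits, and so complete the proof of Theorem \ref{T3}. Index the orbit so that $a_k\ge b_k$ for $k\ge1$ and $a_k\le b_k$ for $k\le0$. The symmetry $(a_k,b_k)\mapsto(b_{1-k},a_{1-k})$ exchanges the two halves. Put
\[ A_k=1-a_k,\quad B_k=1-b_k,\quad I_k=A_kB_k,\quad J_k=A_kB_{k+1},\quad \rho=q/p=1-\alpha. \]
Then \eqref{orbit} reads
\begin{equation}\label{AB}
A_{k-1}=q+pA_k(A_k+2a_kb_k),\qquad B_{k+1}=q+pB_k(B_k+2a_kb_k).
\end{equation}
With $\gamma_k=p(a_k-b_k)$, this gives
\begin{equation}\label{J}
J_{k-1}-\rho=(1-\gamma_k)(J_k-\rho)+\gamma_k(J_k-I_k).
\end{equation}
For $k\ge1$ this is a convex combination. Since $J_k\ge I_k$ and $J_k\to\rho$,
\begin{equation}\label{Jbound}
0\le J_k-\rho\le\sup_{j\ge1}(J_j-I_j),\qquad k\ge0.
\end{equation}

\paragraph{The case $p\downarrow1/2$.}
By \eqref{step}, $J_j-I_j\le b_j-b_{j+1}\le2\alpha^2$. So \eqref{Jbound} and symmetry give $a_k+b_k=\alpha+O(\alpha^2)$ for all $k$. In particular $a_0$ and $b_1$ are $\alpha/2+O(\alpha^2)$. Now \eqref{step} and its mirror image give
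\[
a_kb_k=(2+O(\alpha))(b_k-b_{k+1})\ \ (k\ge1),\qquad
a_kb_k=(2+O(\alpha))(a_k-a_{k-1})\ \ (k\le0).
\]
The two halves of \eqref{vformula} are therefore Riemann sums with mesh $O(\alpha^2)$, and their total is
\[ 2\int_0^{\alpha/2}(\alpha-b)\,db+2\int_0^{\alpha/2}a\,da+O(\alpha^3)=\alpha^2+O(\alpha^3). \]
Since $\alpha=2(p-\frac12)/p$, this is the first asymptotic formula.

\paragraph{The case $p\uparrow1$.}
Since $B_k\ge q$, \eqref{AB} gives $B_{k+1}\le3B_k$, so $J_k-I_k\le\frac23J_k$. By \eqref{Jbound} and symmetry, $\rho/3\le I_k\le J_k\le3\rho$ for all $k$. From $B_0^2\le I_0$ and $I_1\le B_1^2\le9B_0^2$ we get $B_1\asymp\sqrt q$. Also $A_k=O(\sqrt q)$ for $k\ge1$. By \eqref{orbit},
\[ pb_k^2\le b_{k+1}\le b_k(b_k+6q). \]
The left inequality gives $pb_k\ge(pb_1)^{2^{k-1}}$, so $B_k=O(2^k\sqrt q)$ for $k\ge1$. The right one gives $b_{k+1}+12q\le(b_k+12q)^2$ while $b_k\ge2/3$, and $b_{k+1}\le\frac34b_k$ afterwards. Hence
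\[ \sum_{k\ge1}b_k=\tfrac12\log_2(1/q)+O(1), \]
and the same holds for $\sum_{k\le0}a_k$. Finally, \eqref{orbit} gives the two identities
\begin{align*}
a_k^2b_kB_k&=I_kA_kb_k+b_k-b_{k+1}/p\\
&=I_kB_ka_k+a_k-a_{k-1}/p+(a_{k-1}b_k-a_kb_{k+1})/p.
\end{align*}
Sum the first over $k\ge1$ and the second over $k\le0$. The terms containing $I_k$ total $O(q^{3/2}\log(1/q))$. The rest is
\[ \frac{1-J_0}p-\rho\Big(\sum_{k\ge1}b_k+\sum_{k\le0}a_k\Big)=1-q\log_2(1/q)+O(q). \]
This is the second asymptotic formula. \qed

\subsection{Ties cannot be ignored}\label{s-ties}
The formula proposed in \cite[Section 3.6]{A} is $v^*(p)=P(Z^++Z^->-1)$. Here $Z^\pm$ are independent copies of a solution, on $\{-\infty\}\cup\mathbb Z$, of the RDE for $0$--$1$ flows. In our notation $Z^\pm=\mp m_e^\pm$. A nontrivial solution gives an orbit, and
\[
P(Z^++Z^->-1)=p^{-2}\sum_k(a_k-a_{k-1})b_{k+1}
=p^{-2}\Big(\alpha-\sum_kJ_k\Big(\frac{A_{k-1}}{A_k}-1\Big)\Big).
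\]
Let $q$ be small, and let $k_0$ be the last $k$ with $B_k\le1/3$. For $1\le k\le k_0$, \eqref{AB} gives $B_{k+1}\ge\frac32B_k$, so $J_k-I_k\ge\rho/3$. Also $B_{k_0}>1/9$, so $\gamma_{k_0}\ge1/10$. By \eqref{J}, $J_k\ge\frac{31}{30}\rho$ for $0\le k<k_0$. The mirror statement holds for negative $k$.

For each fixed small $\delta>0$, at least $\log_2(1/q)-O(1)$ of these indices have $A_k,B_k\le\delta$. At those indices $A_{k-1}/A_k\ge2p(1-\delta)^2$. Therefore
\[ P(Z^++Z^->-1)\le1-\big(\tfrac{31}{30}-o(1)\big)\,q\log_2(1/q). \]
For $p$ near $1$ this is less than $v^*(p)$, whichever solution is used.

\subsection{The hypotheses of Theorem \ref{T1} are needed}
Suppose $\log M\ge cN$ along a subsequence. Take the obstructed network with $q$ so small that $2\sqrt q\log(1/q)\le c/2$ and $v^*(p)>1-\sqrt q$. Each layer of edges independently has at least $2N\sqrt q$ obstructions with probability at least $qe^{-cN/2}$. So with probability tending to $1$ some layer does. For $1-\sqrt q<v<v^*(p)$ we then have $\Psi_{M,N}(v)=\infty$, although $\Psi(v)=0$.

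For the other two hypotheses, let an edge be free ($\Phi\equiv0$) with probability $p\in[1/3,1/2]$, and have capacity zero otherwise. The core is empty, so $v^*=0$. But $\Psi_{M,N}\equiv0$ if the number $Z$ of free spanning paths is positive.

Run two independent directed random walks from uniform vertices of layer $1$. Let $n_i$ count the edges they share before layer $i$. Put $t_i=Ep^{-n_i}$, and let $s_i$ be the same expectation restricted to the walks being together at layer $i$. Then $EZ^2/(EZ)^2=t_M$. Walks that are together share the next edge with probability $1/2$, and otherwise separate. Walks that are apart meet with probability $1/(2N-2)$. So
\[ s_1=1/N,\qquad s_{i+1}\le s_i/(2p)+t_i/N,\qquad t_i\le t_{i+1}\le t_i+s_i. \]
By induction $s_i\le i(2p)^{-i}t_i/N$, and hence
\[ P(Z>0)\ge1/t_M\ge\exp\big(-M^2(2p)^{-M}/N\big). \]
If $\log N\ge cM$, this tends to $1$ for some $p<1/2$. For $p=1/2$ it tends to $1$ when $N=M^3$, and then both growth conditions hold. This completes the proof of Theorem \ref{T1}. \qed

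\section{Discussion}
\subsection{Uniqueness}
We have not proved that the RDE has only one proper solution of finite volume, or that its messages are functions of the costs. The plan in \cite{A} called for the second property, known as endogeny. Convexity makes it unnecessary, because a flow can be replaced by its conditional expectation. We have also not excluded linear pieces of $\Psi$, whose interiors the points $(v(f_\lambda),c(f_\lambda))$ might miss. Formula \eqref{legendre} recovers the curve in either case.

\subsection{Other flow problems}
The proofs use convexity and a single commodity throughout, and do not treat nonconvex costs or prescribed source-destination pairs. They also do not address the low-volume exponent estimated numerically in \cite[Section 2.3]{A}. In the related problem on the complete graph, Ding and Goswami \cite{DG} showed that there is no power law.

\end{document}
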